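\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[english]{babel}
\usepackage[left=3.1cm,right=3.1cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hmu}{\mathcal{H}_{\mu}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Vb}{\mathbf{V}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\Eb}{\mathbf{E}}
\DeclareMathOperator{\sech}{sech}
\def\epsilon{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Splitting for deep water with bathymetry: a short proof]{A short convergence proof for a splitting method in deep water with bathymetry}
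\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Bouharguane and Melinand showed that a Lie splitting of the Saut-Xu system over a nonflat bottom converges at order one in time. We give a short and self-contained proof of their theorem. Two bilinear inequalities provide all the energy estimates, for the full system and for both sub-problems. The scheme is then compared with an explicit correction of the exact solution, so that no flow has to be differentiated. The argument also improves the statement: for data in $H^{N+\frac12}\times H^N$, it requires $N\geq 3$ instead of $N\geq 7$, and the error estimate loses two derivatives instead of four.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem}

\noindent When the depth of a fluid is comparable to the wavelength, surface waves of small steepness can be described by models that keep the full linear dispersion and truncate the nonlinearity at the quadratic order. Such a model goes back to Matsuno \cite{Matsuno}. For a flat bottom, Saut and Xu \cite{SX} found a variant of it with the same accuracy and proved that this variant is wellposed on large time. Bouharguane and Melinand \cite{BM} included a topography and obtained the system
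\begin{equation}\label{sx}
\left\{
\begin{aligned}
&\partial_t\zeta-\Hmu v+\epsilon\sqrt{\mu}\Big(\tfrac12 v\zeta_x+\tfrac12\Hmu(v\Hmu\zeta_x)+\Hmu(\zeta\Hmu v_x)+\zeta v_x\Big)=\beta\sqrt{\mu}\,\partial_x(B_\mu v),\\
&\partial_t v+\zeta_x+\tfrac{\epsilon\sqrt{\mu}}{2}\Big(3vv_x-\zeta_x\Hmu\zeta_x-v\Hmu^2v_x\Big)=0,
\end{aligned}
\right.
\end{equation}
where
\begin{equation*}
\Hmu=-i\tanh(\sqrt{\mu}D)\quad\text{and}\quad B_\mu=\sech(\sqrt{\mu}D)\big(b\,\sech(\sqrt{\mu}D)\,\cdot\,\big).
\end{equation*}
Here $\zeta$ is the elevation of the surface, $v$ is a horizontal velocity and $b\in L^\infty(\R)$ is the profile of the bottom. The parameters $\epsilon$, $\mu$ and $\beta$ measure the nonlinearity, the shallowness and the size of the topography.

\medskip

\noindent The numerical method of \cite{BM} writes \eqref{sx} as $\partial_t\Ub=\cA(\Ub)+\cD(\Ub)$, with a transport part $\cA$ and a dispersive part $\cD$ (see Section \ref{sec_split}), and iterates the composition of the two flows,
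\begin{equation*}
\cY^{\Delta t}=\Phi_{\cA}^{\Delta t}\,\Phi_{\cD}^{\Delta t}.
\end{equation*}
The main result of that paper \cite[Theorem 4.6]{BM} concerns data in $H^{N+\frac12}\times H^N$, for an integer $N\geq7$, and times of order $1/\max(\epsilon,\beta)$. It states that the iterates stay bounded in this space and that the error is $\mathcal{O}(\Delta t)$ in $H^{N-4+\frac12}\times H^{N-4}$. Its proof treats three Cauchy problems separately and refers to \cite{SX} for the main energy estimates. It then bounds the differentials of the exact flow and of the transport flow with respect to the data, deduces a local error estimate from a commutation formula between $\Phi^t_\cA$ and $\cD$, and sums the local errors by Lady Windermere's fan, in an induction involving three levels of regularity.

\medskip

\noindent We prove this theorem again (Theorem \ref{thm_global}), for all $N\geq3$ and with the error measured in $H^{N-2+\frac12}\times H^{N-2}$. No result of \cite{BM} or \cite{SX} is used. Two observations shorten the proof.

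The first one is that all the nonlinear terms are combinations of five quadratic maps, each of which satisfies the same two inequalities as the Burgers nonlinearity (Lemma \ref{lem_key}). These inequalities are checked at the lowest level of regularity, where the one delicate cancellation is an exact identity. The Leibniz rule then gives all the higher order estimates, for the three systems at once.

The second one is that, if $\Ub$ is the exact solution and $t_n=n\Delta t$, the two paths
\begin{equation*}
s\mapsto \Ub(t_n+s)-s\,\cA(\Ub(t_n+s))\quad\text{and}\quad s\mapsto \Ub(t_{n+1})-(\Delta t-s)\,\cA(\Ub(t_{n+1})),\qquad 0\leq s\leq\Delta t,
\end{equation*}
lead, one after the other, from $\Ub(t_n)$ to $\Ub(t_{n+1})$. They solve the dispersive and the transport equation respectively, up to $\mathcal{O}(\epsilon\Delta t)$. The stability estimate that gives uniqueness for the sub-problems therefore also bounds the error of the scheme. The differentials of the flows, the commutation formula and the fan are no longer needed.

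\medskip

\noindent Several ingredients come from earlier work. The symmetrizer, and the use of the smoothing properties of $1+\Hmu^2$ and of commutators with $\Hmu$, are due to Saut and Xu \cite{SX}; Lemma \ref{lem_key} is a reorganization of their energy method. The treatment of the bottom is that of \cite{BM}. Controlling a high norm of a splitting scheme through the convergence of a low norm is the idea of Holden, Karlsen, Risebro and Tao \cite{HKRT} and of Holden, Lubich and Risebro \cite{HLR}. Inserting a modified exact solution into a scheme is a classical device, see Strang \cite{Strang} and the book \cite{HV}, and LeVeque \cite{LeVeque} expanded the intermediate stage of a splitting in order to derive boundary conditions for it. For energy methods applied to time discretizations of quasilinear equations, see also Kov\'acs and Lubich \cite{KL}. Solutions are constructed by the usual regularization argument, as in \cite[Chapter 3]{MB}. Finally, the recent analysis \cite{ACM} of splittings for perturbed Benjamin-Ono equations loses only one derivative, but it relies on Birkhoff coordinates and does not cover \eqref{sx}.

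\medskip

\noindent Section \ref{sec_sx} contains the energy estimates and the wellposedness of a class of systems that includes \eqref{sx}. In Section \ref{sec_split} we check that the two sub-problems belong to this class. The local and global error estimates are proved in Section \ref{sec_error}. The appendix gives the product estimates and one smoothing estimate for $\Hmu$.

\subsection{Notations and assumptions}

\begin{itemize}
\item Functions are real valued and $x\in\R$. We write $f_x=\partial_xf$, $D=-i\partial_x$, $\Lambda=(1+D^2)^{1/2}$, and $(\cdot,\cdot)$ for the scalar product of $L^2(\R)$.

\item Throughout, $N\geq2$ is an integer, $M>0$, and
\begin{equation}\label{param}
0\leq\epsilon,\beta\leq1,\qquad 0<\mu_{\min}\leq\mu\leq\mu_{\max},\qquad |b|_{L^\infty}\leq M.
\end{equation}
We set $\delta=\max(\epsilon,\beta)$ and assume that $\delta>0$. (If $\delta=0$, then $\cA=0$ and the scheme is exact.)

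\item All constants may depend on $N$, $M$, $\mu_{\min}$ and $\mu_{\max}$. Any other dependence is indicated, as in $C(R)$. No constant depends on $\epsilon$, $\beta$, $\mu$ or the time step.

\item The operator $\Hmu$ is skew-adjoint and bounded on every $H^s$. We set
\begin{equation*}
S=\frac{D}{\tanh(\sqrt{\mu}D)},\qquad K=1+\Hmu^2=\sech^2(\sqrt{\mu}D),\qquad P(f,g)=fg+\Hmu(f\Hmu g).
\end{equation*}
The symbol of $S$ is comparable to that of $\Lambda$. The operators $K$, $SK$ and $B_\mu$ are bounded from $L^2$ to every $H^s$, since $\sech$ decays exponentially. Moreover,
\begin{equation}\label{symbols}
\Hmu S=-\partial_x\qquad\text{and}\qquad \Hmu\partial_x=S-SK.
\end{equation}

\item For $k\in\N$, we equip $X^k=H^{k+\frac12}(\R)\times H^k(\R)$ with the scalar product
\begin{equation*}
\big\langle(\zeta,v),(\eta,w)\big\rangle_k=(\Lambda^k\zeta,S\Lambda^k\eta)+(\Lambda^kv,\Lambda^kw).
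\end{equation*}
The associated norm $\|\cdot\|_k$ is equivalent to the usual one, uniformly in $\mu$. By H\"older's inequality, $k\mapsto\log\|\Ub\|_k$ is convex. Expanding $(1+D^2)^k$ gives
\begin{equation}\label{binom}
\langle\Ub,\Vb\rangle_k=\sum_{j=0}^k\binom kj\langle\partial_x^j\Ub,\partial_x^j\Vb\rangle_0.
\end{equation}
We also write $k^*=\max(k+1,2)$.
\end{itemize}

\section{The Saut-Xu system}\label{sec_sx}

\noindent For $\Ub=(\zeta,v)$, let $\cL\Ub=\big(\Hmu v+\beta\sqrt{\mu}\,\partial_x(B_\mu v),\,-\zeta_x\big)$ and
\begin{gather*}
q_1(\Ub)=\big((Kv)\zeta_x,\,0\big),\qquad q_2(\Ub)=\big(0,\,vv_x\big),\qquad q_3(\Ub)=\big(P(\zeta,v_x),\,0\big),\\
q_4(\Ub)=\big(0,\,vKv_x\big),\qquad q_5(\Ub)=\big(-P(v,\zeta_x),\,\zeta_x\Hmu\zeta_x\big).
\end{gather*}
We call a vector field $F$ \emph{admissible} if
\begin{equation}\label{adm}
F(\Ub)=c_0\,\cL\Ub+\frac{\epsilon\sqrt{\mu}}{2}\sum_{i=1}^5c_i\,q_i(\Ub)\qquad\text{with } c_0,\dots,c_5\in[-4,4].
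\end{equation}
System \eqref{sx} is $\partial_t\Ub=F(\Ub)$ for $(c_0,\dots,c_5)=(1,0,-4,-2,1,1)$.

\medskip

\noindent Let $Q_i(\Ub,\Eb)=q_i(\Ub+\Eb)-q_i(\Ub)-q_i(\Eb)$. This map is bilinear and symmetric, and it obeys the Leibniz rule for $\partial_x$. The next lemma is all that we need to know about the nonlinear terms.

\begin{lemma}\label{lem_key}
Let $1\leq i\leq5$ and $\Ub,\Eb\in X^1$. Then
\begin{align}
\|Q_i(\Ub,\Eb)\|_0&\leq C\|\Ub\|_1\|\Eb\|_1,\label{keya}\\
|\langle Q_i(\Ub,\Eb),\Eb\rangle_0|&\leq C\|\Ub\|_2\|\Eb\|_0^2\qquad\text{if }\Ub\in X^2.\label{keyb}
\end{align}
\end{lemma}

\begin{proof}
With $\Ub=(\zeta,v)$ and $\Eb=(\eta,w)$, we have
\begin{gather*}
Q_1=\big((Kv)\eta_x+(Kw)\zeta_x,\,0\big),\qquad Q_2=\big(0,\,vw_x+wv_x\big),\qquad Q_3=\big(P(\zeta,w_x)+P(\eta,v_x),\,0\big),\\
Q_4=\big(0,\,vKw_x+wKv_x\big),\qquad Q_5=\big(-P(v,\eta_x)-P(w,\zeta_x),\,\zeta_x\Hmu\eta_x+\eta_x\Hmu\zeta_x\big).
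\end{gather*}
We use the product estimates \eqref{prod} and Proposition \ref{prop_P}, which states that
\begin{equation}\label{Pest}
|P(f,g_x)|_{H^{1/2}}\leq C|f|_{H^{5/2-s}}|g|_{H^s}\qquad\text{for }0\leq s\leq2.
\end{equation}
By \eqref{prod}, and \eqref{Pest} with $s=1$ and $s=\frac32$,
\begin{multline*}
|(Kv)\eta_x|_{H^{1/2}}+|P(\zeta,w_x)|_{H^{1/2}}+|P(v,\eta_x)|_{H^{1/2}}\\
+|vw_x|_{L^2}+|vKw_x|_{L^2}+|\zeta_x\Hmu\eta_x|_{L^2}\leq C\|\Ub\|_1\|\Eb\|_1.
\end{multline*}
The other terms are obtained by exchanging $\Ub$ and $\Eb$. This proves \eqref{keya}.

\medskip

\noindent We turn to \eqref{keyb}. By \eqref{prod}, the smoothing property of $K$, and \eqref{Pest} with $s=0$, $2$ and $\frac12$,
\begin{multline}\label{easy}
|(Kw)\zeta_x|_{H^{1/2}}+|P(\zeta,w_x)|_{H^{1/2}}+|P(\eta,v_x)|_{H^{1/2}}+|P(v,\eta_x)|_{H^{1/2}}\\
+|vKw_x|_{L^2}+|wKv_x|_{L^2}\leq C\|\Ub\|_2\|\Eb\|_0.
\end{multline}
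This settles $i=3$ and $i=4$. For $i=2$, we have $\langle Q_2,\Eb\rangle_0=\frac12(v_xw,w)$ and $|v_x|_{L^\infty}\leq C\|\Ub\|_2$. In the last two cases we use the identity
\begin{equation}\label{ident}
(P(f,g_x),S\eta)=(fg_x,S\eta)+(f\Hmu g_x,\eta_x),
\end{equation}
which holds because $\Hmu$ is skew-adjoint and $\Hmu S=-\partial_x$.

For $i=5$, take $f=w$ and $g=\zeta$ in \eqref{ident}. The term $(w\Hmu\zeta_x,\eta_x)$ cancels, and \eqref{symbols} gives
\begin{align*}
\langle Q_5,\Eb\rangle_0&=-(P(v,\eta_x),S\eta)+(w\zeta_x,\Hmu\eta_x-S\eta)\\
&=-(P(v,\eta_x),S\eta)-(w\zeta_x,SK\eta).
\end{align*}
The first term is controlled by \eqref{easy} and the second one by $C|\zeta_x|_{L^\infty}|w|_{L^2}|\eta|_{L^2}$.

For $i=1$, in view of \eqref{easy}, it remains to bound $(a\eta_x,S\eta)$, where $a=Kv$. Taking $f=a$ and $g=\eta$ in \eqref{ident}, then using \eqref{symbols} and integrating by parts, we get
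\begin{equation*}
2(a\eta_x,S\eta)=(P(a,\eta_x),S\eta)-\big(\eta,\partial_x(a\,SK\eta)\big).
\end{equation*}
Both terms are bounded by $C|a|_{H^2}|\eta|_{H^{1/2}}^2$, by \eqref{Pest} with $s=\frac12$ and by \eqref{prod}.
\end{proof}

\noindent For $F$ as in \eqref{adm}, we set $Q=\frac{\sqrt{\mu}}{2}\sum c_iQ_i$, so that $F(\Ub)=c_0\cL\Ub+\frac\epsilon2Q(\Ub,\Ub)$. The map $Q$ also satisfies \eqref{keya} and \eqref{keyb}.

\begin{prop}\label{prop_energy}
Let $F$ be admissible, $0\leq k\leq N$ and $\Vb,\Wb\in X^{k+1}$. Then
\begin{align}
\|Q(\Vb,\Wb)\|_k&\leq C\|\Vb\|_{k+1}\|\Wb\|_{k+1},\label{bil}\\
\|F(\Vb)-F(\Wb)\|_k&\leq C\big(1+\|\Vb+\Wb\|_{k+1}\big)\|\Vb-\Wb\|_{k+1}.\label{lip}
\end{align}
If $\Vb,\Wb\in X^{k^*}$, we also have
\begin{align}
|\langle F(\Vb)-F(\Wb),\Vb-\Wb\rangle_k|&\leq C\delta\big(1+\|\Vb+\Wb\|_{k^*}\big)\|\Vb-\Wb\|_k^2,\label{oneside}\\
|\langle F(\Vb),\Vb\rangle_k|&\leq C\delta\big(1+\|\Vb\|_2\big)\|\Vb\|_k^2.\label{tame}
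\end{align}
\end{prop}

\begin{proof}
Let $\Ub=\Vb+\Wb$ and $\Eb=\Vb-\Wb$, so that $F(\Vb)-F(\Wb)=c_0\cL\Eb+\frac\epsilon2Q(\Ub,\Eb)$. Since $\Hmu S=-\partial_x$, the map $(\zeta,v)\mapsto(\Hmu v,-\zeta_x)$ is skew-symmetric for $\langle\cdot,\cdot\rangle_k$. As $B_\mu$ is smoothing, we obtain
\begin{equation*}
\|\cL\Eb\|_k\leq C\|\Eb\|_{k+1}\qquad\text{and}\qquad|\langle\cL\Eb,\Eb\rangle_k|\leq C\beta\|\Eb\|_k^2.
\end{equation*}
For the quadratic part we use \eqref{binom} and, for $0\leq j\leq k$, the formula
\begin{equation*}
\partial_x^jQ(\Ub,\Eb)=Q(\Ub,\partial_x^j\Eb)+\sum_{l=1}^j\binom jlQ(\partial_x^l\Ub,\partial_x^{j-l}\Eb).
\end{equation*}
Applying \eqref{keya} to every term gives \eqref{bil}, and hence \eqref{lip}. Applying \eqref{keyb} to the first term and \eqref{keya} to the other ones gives
\begin{equation}\label{leib}
|\langle\partial_x^jQ(\Ub,\Eb),\partial_x^j\Eb\rangle_0|\leq C\Big(\|\Ub\|_2\|\Eb\|_j+\sum_{l=1}^j\|\Ub\|_{l+1}\|\Eb\|_{j-l+1}\Big)\|\Eb\|_j,
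\end{equation}
and \eqref{oneside} follows. Finally, let $\Wb=0$, so that $\Ub=\Eb=\Vb$. By symmetry of $Q$, the term $l=j$ of the Leibniz formula is then equal to the first term, so it can be omitted from the sum in \eqref{leib}. For $1\leq l\leq j-1$, the indices $l+1$ and $j-l+1$ lie in $[2,j]$ and their sum is $j+2$. Hence $\|\Vb\|_{l+1}\|\Vb\|_{j-l+1}\leq\|\Vb\|_2\|\Vb\|_j$ by log-convexity, and \eqref{tame} follows.
\end{proof}

\noindent The following stability estimate will give existence, uniqueness and the error bound.

\begin{lemma}\label{lem_stab}
Let $F$ be admissible and $0\leq k\leq N$. Let $\Vb,\Wb\in\cC^1([0,t];X^k)$ be bounded by $R$ in $X^{k^*}$, and assume that, on $[0,t]$,
\begin{equation*}
\|\partial_t\Vb-F(\Vb)\|_k+\|\partial_t\Wb-F(\Wb)\|_k\leq r.
\end{equation*}
Then
\begin{equation*}
\|\Vb(t)-\Wb(t)\|_k\leq e^{C(R)\delta t}\big(\|\Vb(0)-\Wb(0)\|_k+rt\big).
\end{equation*}
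\end{lemma}

\begin{proof}
By \eqref{oneside}, the difference $\Eb=\Vb-\Wb$ satisfies $\frac12\frac{d}{dt}\|\Eb\|_k^2\leq C(R)\delta\|\Eb\|_k^2+r\|\Eb\|_k$. We conclude by Gronwall's lemma.
\end{proof}

\begin{thm}\label{thm_wp}
Let $R>0$. There exist $T_0=T_0(R)>0$ and $C_0=C_0(R)$ with the following property. If $F$ is admissible, $\Vb_0\in X^N$ and $\|\Vb_0\|_2\leq R$, then the problem $\partial_t\Vb=F(\Vb)$, $\Vb(0)=\Vb_0$, has a unique solution $\Vb\in\cC([0,\frac{T_0}{\delta}];X^N)$. It is of class $\cC^1$ with values in $X^{N-1}$ and, for $0\leq t\leq\frac{T_0}{\delta}$,
\begin{equation}\label{growth}
\|\Vb(t)\|_2\leq2R\qquad\text{and}\qquad\|\Vb(t)\|_N\leq e^{C_0\delta t}\|\Vb_0\|_N.
\end{equation}
\end{thm}

\begin{proof}
Lemma \ref{lem_stab} with $k=0$ and $r=0$ gives uniqueness, even among the solutions that are $\cC^1$ in $X^0$ and bounded in $X^2$.

Let $J_m$ be the Fourier cutoff to $|\xi|\leq m$, which is an orthogonal projector in each $X^k$. By \eqref{lip}, the problem $\partial_t\Vb_m=J_mF(\Vb_m)$, $\Vb_m(0)=J_m\Vb_0$, is an ordinary differential equation in $J_mX^0$ with a locally Lipschitz right-hand side. Set $C_0=C(1+2R)$, with $C$ as in \eqref{tame}, and $T_0=\log(2)/C_0$. As long as $\|\Vb_m\|_2\leq2R$, estimate \eqref{tame} gives $\|\Vb_m(t)\|_k\leq e^{C_0\delta t}\|\Vb_0\|_k$ for $k=2$ and $k=N$. By continuity, $\Vb_m$ exists and satisfies \eqref{growth} on $[0,\frac{T_0}{\delta}]$. Moreover, by \eqref{lip} and $F(0)=0$,
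\begin{equation*}
\|\partial_t\Vb_m-F(\Vb_m)\|_0\leq m^{-1}\|F(\Vb_m)\|_1\leq C(R)\,m^{-1}.
\end{equation*}
By Lemma \ref{lem_stab}, $(\Vb_m)$ is a Cauchy sequence in $\cC([0,\frac{T_0}{\delta}];X^0)$, hence in $\cC([0,\frac{T_0}{\delta}];X^1)$ by interpolation. By \eqref{lip}, its limit $\Vb$ is a solution. It satisfies \eqref{growth} and is weakly continuous in $X^N$.

We can restart this construction from $\Vb(t_0)$, for any $t_0$, with $F$ and with the admissible field $-F$. By uniqueness, we get $\limsup_{t\to t_0}\|\Vb(t)\|_N\leq\|\Vb(t_0)\|_N$. Therefore $\Vb$ is strongly continuous in $X^N$, and $\partial_t\Vb=F(\Vb)$ is continuous in $X^{N-1}$.
\end{proof}

\section{A splitting scheme}\label{sec_split}

\noindent The two sub-problems of \cite[(3.1) and (3.2)]{BM} are the transport equation $\partial_t\Ub=\cA(\Ub)$ and the dispersive equation $\partial_t\Ub=\cD(\Ub)$, where
\begin{align*}
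\cA(\Ub)&=-\frac{\epsilon\sqrt{\mu}}{2}\begin{pmatrix}\big((\Hmu^2+1)v\big)\zeta_x\\[2pt] 3vv_x\end{pmatrix},\\
\cD(\Ub)&=\cL\Ub+\frac{\epsilon\sqrt{\mu}}{2}\begin{pmatrix}\zeta_x\Hmu^2v-\Hmu(v\Hmu\zeta_x)-2\Hmu(\zeta\Hmu v_x)-2\zeta v_x\\[2pt] \zeta_x\Hmu\zeta_x+v\Hmu^2v_x\end{pmatrix}.
\end{align*}
Since $\Hmu^2=K-1$, we have
\begin{equation*}
\cA=-\frac{\epsilon\sqrt{\mu}}{2}\,(q_1+3q_2)\qquad\text{and}\qquad\cD=\cL+\frac{\epsilon\sqrt{\mu}}{2}\,(q_1-q_2-2q_3+q_4+q_5).
\end{equation*}
Thus $\cA$ and $\cD$ are admissible, and their sum is the vector field of \eqref{sx}. Theorem \ref{thm_wp} provides their flows $\Phi_\cA^t$ and $\Phi_\cD^t$. One step of the scheme, of size $h$, is $\cY^h=\Phi_\cA^h\Phi_\cD^h$.

\begin{prop}\label{prop_step}
Let $R>0$. There exist $\tau(R)\in(0,1]$ and $C_1(R)$ such that, if $\Vb_0\in X^N$, $\|\Vb_0\|_2\leq R$ and $0<h\leq\tau(R)$, then the two stages
\begin{equation*}
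\Vb_1(s)=\Phi_\cD^s\Vb_0\qquad\text{and}\qquad\Vb_2(s)=\Phi_\cA^s\Phi_\cD^h\Vb_0
\end{equation*}
are defined for $0\leq s\leq h$, and their $X^N$ norms are at most $e^{C_1(R)\delta h}\|\Vb_0\|_N$.
\end{prop}

\begin{proof}
We apply Theorem \ref{thm_wp} to $\cD$ with the radius $R$, then to $\cA$ with the radius $2R$. Since $\delta\leq1$, we can take $\tau(R)=\min(1,T_0(R),T_0(2R))$ and $C_1(R)=C_0(R)+C_0(2R)$.
\end{proof}

\section{Error estimates}\label{sec_error}

\noindent From now on $N\geq3$, and $\Ub$ is a solution of \eqref{sx} such that, for some $T,\rho>0$,
\begin{equation}\label{hyp}
\Ub\in\cC\big([0,\tfrac T\delta];X^N\big)\qquad\text{and}\qquad\sup_{0\leq t\leq T/\delta}\|\Ub(t)\|_N\leq\rho.
\end{equation}

\subsection{The local error estimate}

\noindent The next estimate covers both the error made during one step and the propagation of the previous error. The usual local error corresponds to $\Vb_0=\Ub(t)$.

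\begin{prop}\label{prop_local}
Let $\nu>0$. There exists $C_2=C_2(\rho,\nu)>0$ such that, if $\|\Vb_0\|_N\leq\nu$, $0<h\leq\tau(\nu)$ and $[t,t+h]\subset[0,\frac T\delta]$, then
\begin{equation*}
\|\cY^h\Vb_0-\Ub(t+h)\|_{N-2}\leq e^{C_2\delta h}\big(\|\Vb_0-\Ub(t)\|_{N-2}+C_2\delta h^2\big).
\end{equation*}
\end{prop}

\begin{proof}
Let $\mathbf{G}=\cA(\Ub)=\frac\epsilon2Q(\Ub,\Ub)$, where $Q$ is the bilinear map associated with $\cA$. By \eqref{lip}, $\partial_t\Ub$ is continuous in $X^{N-1}$ and $\|\partial_t\Ub\|_{N-1}\leq C(\rho)$. By \eqref{bil}, $\mathbf{G}$ is therefore $\cC^1$ in $X^{N-2}$, with $\partial_t\mathbf{G}=\epsilon Q(\Ub,\partial_t\Ub)$, and
\begin{equation}\label{G}
\|\mathbf{G}\|_{N-1}+\|\partial_t\mathbf{G}\|_{N-2}\leq C(\rho)\,\epsilon.
\end{equation}
For $0\leq s\leq h$, we define
\begin{equation*}
\Wb_1(s)=\Ub(t+s)-s\,\mathbf{G}(t+s)\qquad\text{and}\qquad\Wb_2(s)=\Ub(t+h)-(h-s)\,\mathbf{G}(t+h).
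\end{equation*}
These paths are $\cC^1$ in $X^{N-2}$ and bounded by $C(\rho)$ in $X^{N-1}$, and
\begin{equation}\label{ends}
\Wb_1(0)=\Ub(t),\qquad\Wb_1(h)=\Wb_2(0),\qquad\Wb_2(h)=\Ub(t+h).
\end{equation}
Since $\partial_t\Ub=\cD(\Ub)+\mathbf{G}$, we have
\begin{align*}
\partial_s\Wb_1-\cD(\Wb_1)&=\cD(\Ub(t+s))-\cD(\Wb_1)-s\,\partial_t\mathbf{G}(t+s),\\
\partial_s\Wb_2-\cA(\Wb_2)&=\cA(\Ub(t+h))-\cA(\Wb_2).
\end{align*}
By \eqref{G}, the differences $\Ub(t+s)-\Wb_1(s)$ and $\Ub(t+h)-\Wb_2(s)$ are bounded by $C(\rho)\epsilon h$ in $X^{N-1}$. By \eqref{lip} and \eqref{G}, both right-hand sides are then bounded by $C(\rho)\epsilon h$ in $X^{N-2}$.

The stages $\Vb_1$ and $\Vb_2$ of Proposition \ref{prop_step} solve the same two equations exactly, and they are bounded by $C(\nu)$ in $X^N$. Lemma \ref{lem_stab} with $k=N-2$, for which $k^*=N-1$, gives a constant $c=c(\rho,\nu)$ such that
\begin{equation*}
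\|\Vb_i(h)-\Wb_i(h)\|_{N-2}\leq e^{c\delta h}\big(\|\Vb_i(0)-\Wb_i(0)\|_{N-2}+c\,\delta h^2\big),\qquad i=1,2.
\end{equation*}
We have $\Vb_1(0)=\Vb_0$, $\Vb_1(h)=\Vb_2(0)$ and $\Vb_2(h)=\cY^h\Vb_0$. Together with \eqref{ends}, the two inequalities give the result with $C_2=2c$.
\end{proof}

\subsection{Global error estimate}

\noindent We write $t_n=n\Delta t$ and $\Ub_n=(\cY^{\Delta t})^n\Ub_0$, where $\Ub_0=\Ub(0)$.

\begin{thm}\label{thm_global}
Let $N\geq3$ be an integer and assume \eqref{param}. Let $\Ub$ be a solution of the Saut-Xu system \eqref{sx} on $[0,\frac T\delta]$ satisfying \eqref{hyp}. There exist $\gamma,\nu,\Delta t_0>0$, depending only on $N$, $M$, $\mu_{\min}$, $\mu_{\max}$, $T$ and $\rho$, such that, for all $\Delta t\in(0,\Delta t_0]$ and all $n\in\N$ with $n\Delta t\leq\frac T\delta$, the iterate $\Ub_n$ is well defined and
\begin{equation*}
\|\Ub_n\|_N\leq\nu\qquad\text{and}\qquad\|\Ub_n-\Ub(t_n)\|_{N-2}\leq\gamma\,\Delta t.
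\end{equation*}
\end{thm}

\begin{proof}
We choose, in this order,
\begin{gather*}
C_1=C_1(\rho+1),\qquad\nu=\rho\,e^{C_1T},\qquad C_2=C_2(\rho,\nu),\qquad\gamma=C_2T\,e^{C_2T},\\
\Delta t_0=\min\Big(\tau(\rho+1),\,\tau(\nu),\,\frac{1}{\gamma(\nu+\rho)}\Big).
\end{gather*}
Let $\Eb_n=\Ub_n-\Ub(t_n)$. We show by induction that, as long as $\delta t_n\leq T$, the iterate $\Ub_n$ is defined and
\begin{equation}\label{induc}
\|\Ub_n\|_N\leq\rho\,e^{C_1\delta t_n}\qquad\text{and}\qquad\|\Eb_n\|_{N-2}\leq C_2\,\delta t_n\,e^{C_2\delta t_n}\,\Delta t.
\end{equation}
These bounds imply those of the theorem, and they hold for $n=0$. Assume that they hold for some $n$ such that $\delta t_{n+1}\leq T$. Since $N\geq3$, we have
\begin{equation*}
\|\Eb_n\|_2^2\leq\|\Eb_n\|_1\|\Eb_n\|_3\leq\gamma\,\Delta t\,(\nu+\rho)\leq1,
\end{equation*}
so that $\|\Ub_n\|_2\leq\rho+1$. Proposition \ref{prop_step} with $R=\rho+1$ shows that $\Ub_{n+1}$ is defined and satisfies the first bound in \eqref{induc}. Since $\|\Ub_n\|_N\leq\nu$, Proposition \ref{prop_local} gives the second one:
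\begin{equation*}
\|\Eb_{n+1}\|_{N-2}\leq e^{C_2\delta\Delta t}\big(\|\Eb_n\|_{N-2}+C_2\delta(\Delta t)^2\big)\leq C_2\,\delta t_{n+1}\,e^{C_2\delta t_{n+1}}\,\Delta t.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
If $|b|_{L^\infty}+|\Ub_0|_{H^{N+1/2}\times H^N}\leq M$, Theorem \ref{thm_wp} shows that \eqref{hyp} holds for some $T$ and $\rho$ depending only on $N$, $M$, $\mu_{\min}$ and $\mu_{\max}$. Theorem \ref{thm_global} also applies on any longer interval on which the solution exists in $X^N$. The norm $\|\cdot\|_k$ is uniformly equivalent to that of $H^{k+\frac12}\times H^k$, and $\|\cdot\|_{N-4}\leq\|\cdot\|_{N-2}$. For $N\geq7$ we therefore recover \cite[Theorem 4.6]{BM}, with constants that are uniform in $\epsilon$, $\beta$ and $\mu$.
\end{remark}

\appendix
\section{}

\noindent We use two standard product estimates on $\R$:
\begin{equation}\label{prod}
|fg|_{H^s}\leq C|f|_{H^1}|g|_{H^s}\quad(0\leq s\leq1),\qquad|fg|_{L^2}\leq C|f|_{H^{1/2}}|g|_{H^{1/2}}.
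\end{equation}
The first one follows from $H^1\subset L^\infty$ for $s=0$ and $s=1$, and by interpolation in between. The second one follows from $H^{1/2}\subset L^4$.

\medskip

\noindent It remains to prove \eqref{Pest}. Since $P(f,g)=[\Hmu,f]\Hmu g+fKg$, it is a variant of the commutator estimates of \cite[Part III]{SX}, and we prove it directly.

\begin{prop}\label{prop_P}
Let $0\leq s\leq2$, $f\in H^1\cap H^{\frac52-s}$ and $g\in H^1\cap H^s$. Then
\begin{equation*}
|P(f,g_x)|_{H^{1/2}}\leq C|f|_{H^{5/2-s}}|g|_{H^s}.
\end{equation*}
\end{prop}

\begin{proof}
Let $\lambda(\xi)=(1+\xi^2)^{1/2}$ and $p(\xi,\xi')=1-\tanh(\sqrt{\mu}\,\xi)\tanh(\sqrt{\mu}\,\xi')\in[0,2]$. The Fourier transform of $P(f,g_x)$ is
\begin{equation*}
\frac{1}{2\pi}\int_\R p(\xi,\xi')\,\widehat f(\xi-\xi')\,i\xi'\,\widehat g(\xi')\,d\xi'.
\end{equation*}
We claim that, for $0\leq r\leq\frac52$,
\begin{equation}\label{kernel}
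\max\big(\lambda(\xi),\lambda(\xi')\big)^r\,p(\xi,\xi')\leq C\lambda(\xi-\xi')^r.
\end{equation}
If $\xi\xi'\leq0$, this is clear because $|\xi|,|\xi'|\leq|\xi-\xi'|$. If $\xi\xi'>0$, let $m=\min(|\xi|,|\xi'|)$. Then $p(\xi,\xi')\leq\sech^2(\sqrt{\mu}\,m)$, and the maximum in \eqref{kernel} equals $\lambda(m+|\xi-\xi'|)\leq2\lambda(m)\lambda(\xi-\xi')$. The claim follows since $\lambda(m)^{5/2}\sech^2(\sqrt{\mu_{\min}}\,m)$ is bounded.

Writing $|\xi'|\leq\lambda(\xi')^{2-s}\lambda(\xi')^{s-1}$ and using \eqref{kernel} with $r=\frac52-s$, we get
\begin{equation*}
\lambda(\xi)^{\frac12}\,|\xi'|\,p(\xi,\xi')\leq C\lambda(\xi-\xi')^{\frac52-s}\lambda(\xi')^{s-1}.
\end{equation*}
Young's convolution inequality, the Cauchy-Schwarz inequality and $\lambda^{-1}\in L^2(\R)$ now give
\begin{equation*}
|P(f,g_x)|_{H^{1/2}}\leq C\big|\lambda^{\frac52-s}\widehat f\,\big|_{L^2}\big|\lambda^{s-1}\widehat g\,\big|_{L^1}\leq C|f|_{H^{5/2-s}}|g|_{H^s}.\qedhere
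\end{equation*}
\end{proof}

\end{document}
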